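\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\ran}{\operatorname{ran}}

\title{A dichotomy for frame approximation with bounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regularized approximation in a frame reaches accuracy $\delta$ with coefficients that may be as large as $1/\delta$. We determine when this growth can be avoided, and show that every frame falls into one of two classes. In the first, the growth can be removed completely. There is a single dual frame, independent of the function and of the number of terms, whose truncated expansions attain every algebraic rate that the frame allows. Moreover, a cascade of projected gradient steps attains any prescribed such rate with bounded coefficients, using $O(\log(1/\delta))$ products with Gram matrices and amplifying errors only by a factor $O(\log(1/\delta))$. In the second class, no method can improve the growth by a power of $\delta$ without using polynomially more terms. Fourier and Legendre frames on a measurable set are in the first class exactly when the set satisfies the measure density condition. The Legendre basis augmented by logarithmic singularities is in the second.
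\end{abstract}

\noindent\textbf{Keywords:} frames, function approximation, dual frames, ill-conditioning, multilevel methods

\medskip
\noindent\textbf{AMS subject classifications:} 42C15, 41A25, 46B70, 65F22, 65T40

\section{Introduction}

A frame is often easy to write down when a good basis is not. On an irregular domain, for example, one can simply restrict the Fourier basis of a surrounding box. The theory of such approximations \cite{AH1,AH2} presents the user with a choice. Truncating the canonical frame expansion is linear and stable and has bounded coefficients, but it may converge very slowly. Solving a regularized Gram system converges quickly, but the system is ill-conditioned and the coefficients can be huge.

Prompted by a question of Daubechies, Adcock and Seifi \cite{AS} proposed two nonlinear methods that keep the coefficients small. Their error bounds apply when the function has a good approximation whose coefficients are comparable to its norm. This leaves the underlying question open. For which frames can bounded coefficients be had at essentially no cost in accuracy? And for such frames, is it necessary to solve an ill-conditioned system at all? In this paper we answer both questions for arbitrary frames.

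\subsection{Background}

Let $\Phi=\{\phi_k\}_{k\ge1}$ be a frame for a Hilbert space $\rH$, and write $\cT z=\sum_k z_k\phi_k$. The Truncated Singular Value Decomposition (TSVD) of the $n\times n$ Gram matrix, with threshold $\epsilon=\delta^2$, gives coefficients $x\in\bbC^n$ such that \cite{AH1}
\begin{equation}\label{tsvd}
\nm{f-\cT x}\le\nm{f-\cT z}+\delta\nm z\quad\forall z\in\bbC^n,\qquad\qquad\nm x\le\nm f/\delta .
\end{equation}
The first inequality is the usual benchmark for accuracy in a frame. The second is the growth that one wishes to avoid. When the Gram matrix is known only to within $\epsilon$, this approach also limits the accuracy to about $\sqrt\epsilon$.

The ASVD2 method of \cite{AS} discards further singular values, chosen in a way that depends on $f$, until $\nm x\le c\nm y$. Here $y=\{\ip f{\phi_k}\}_{k\le n}$ and $c$ is a parameter. Its error bound involves only those $z$ with $\nm{f-\cT z}/\delta+2\nm z<c\nm y$.

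\subsection{New contributions}

We ask whether the accuracy $\delta\nm z$ in \eqref{tsvd} can be reached with coefficients of size $\delta^{-\theta}\nm f$, if we may use $N\approx n\delta^{-\eta}$ frame elements in place of $n$. The TSVD has $\theta=1$ and $\eta=0$. Our main result, Theorem \ref{t:main}, shows that as $\eta\to0$ the best exponent $\theta$ tends to $0$ or to $1$. No frame has an intermediate limit.

In the first case we call the frame \emph{regular}, and much more is true. There is a dual frame $\{\psi_k\}_{k\ge1}$ such that, for every $s>0$, every $f\in\rH$ and all $n\le N$,
\begin{equation}\label{introdual}
\Big\Vert f-\sum_{k\le N}\ip f{\psi_k}\phi_k\Big\Vert\le C_s\big(\nm{f-\cT z}+(n/N)^s\nm z\big)\qquad\forall z\in\bbC^n .
\end{equation}
These coefficients are bounded, linear in $f$ and independent of $N$ and $s$. Thus a power saving in the coefficient growth, obtained by any means, implies that the frame can be used much like an orthonormal basis. For a regular frame, slow convergence is a defect of the \emph{canonical} dual only.

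The dual frame does not have to be found. We show in Theorem \ref{t:cascade} that, for any prescribed $s$, a bound of the form \eqref{introdual} is attained by a \emph{cascade}. This method takes a fixed number of projected gradient steps, multiplies the number of frame elements by a fixed factor, and repeats. It uses only the Gram matrix and the vector $y$, and it obeys the constraint $\nm x\le c\nm y$ of ASVD2. It needs $O(\log(1/\delta))$ steps, so errors of size $\epsilon$ in the data limit the accuracy to $O(\epsilon\log(1/\epsilon))$ rather than $\sqrt\epsilon$. For a frame that is not regular, the same steps must be applied nearly $\delta^{-2}$ times in the worst case, however they are scheduled with few extra terms.

Finally, we classify the two examples studied in \cite{AS}, the first of them on arbitrary measurable sets in any dimension. They lie on opposite sides of the dichotomy.

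\subsection{Remarks}

Bounds like \eqref{tsvd} are known for general sampling schemes \cite{AH2,HH}, and \cite{AH2} obtains $O(\epsilon)$ accuracy from rectangular systems, with coefficients as large as $1/\epsilon$. Copp\'e and Huybrechs \cite{CH} observed numerically that a sequence of weighted solves produces decaying coefficients. Fast solvers exist for frames with a small plunge region \cite{AZ}; for Fourier frames in the plane, the method of \cite{MH} costs $O(N^2\log^2N)$. Bruno and Yang \cite{BY} obtain a prescribed order at cost $O(N\log N)$ on planar domains with corners, by a construction that uses the geometry. We know of no earlier result that applies to all frames and says when bounded coefficients are attainable.

Several ingredients are borrowed. Multilevel Landweber iteration appears in Scherzer and Strohmer \cite{SS}, and multilevel residual correction in \cite{NSW}. Property \eqref{Ks} below is a form of the $K$-closedness studied by Pisier \cite{Pisier} and Janson \cite{Janson}. Lemma \ref{l:nest} is a case of the factorization theory of nest algebras \cite{Arveson,KMT}, which we reprove for completeness. Lemma \ref{l:ML} is a Mittag-Leffler argument of the kind used in the splitting theory of Fr\'echet spaces \cite{VW}. For restricted bases, our dual frames play the part of the degree-independent extension operators of Stein \cite{Stein} and Rogers \cite{Rogers}, and measure density is familiar from Sobolev extension theory \cite{HKT,Shv}.

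Our results concern algebraic rates and inner product data. We make no claim about geometric convergence. The constants depend on the frame and on $s$ and may be large, and we report no numerical experiments.

\section{Preliminaries}

\subsection{Frames}

We write $\ell^2=\ell^2(\mathbb N)$, and use $\nm\cdot$ for the norms of $\rH$ and $\ell^2$ and for operator norms. The family $\Phi$ is a frame precisely when the synthesis operator $\cT:\ell^2\to\rH$ is bounded and onto \cite{Christensen}. After rescaling $\Phi$, we assume throughout that $\nm\cT\le1$.

Dual frames $\{\psi_k\}$ correspond to bounded operators $\cL:\rH\to\ell^2$ with $\cT\cL=I$, via $\cL f=\{\ip f{\psi_k}\}_k$. Note that $\nm\cL\ge1$, and that $Q=I-\cL\cT$ is a bounded projection onto $\ker\cT$. Conversely, if $Q$ is such a projection, then $\cL=(I-Q)\cT^*(\cT\cT^*)^{-1}$ satisfies $\cT\cL=I$ and $\cL\cT=I-Q$.

\subsection{Truncation and weighted spaces}

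For real $N\ge1$, let $P_N$ be the projection of $\ell^2$ onto the coordinates $k\le N$, and write $\bbC^N$ for its range. The Gram matrix and data vector are $G_N=P_N\cT^*\cT P_N$ and $y_N=P_N\cT^*f$.

Let $W=\operatorname{diag}(1,2,3,\dots)$. For $s\ge0$, let $\ell^2_s$ be the space with norm $\nm z_s=\nm{W^sz}$, and let $\nm X_s$ be the norm of an operator $X$ on $\ell^2_s$. For $0\le s\le t$, $t>0$, we have
\begin{equation}\label{basic}
\nm{z-P_Nz}\le N^{-s}\nm z_s,\qquad\nm{P_Nz}_t\le N^{t-s}\nm z_s,\qquad\nm z_s\le\nm z^{1-s/t}\nm z_t^{s/t},
\end{equation}
and, by interpolation, $\nm X_s\le\max\{\nm X,\nm X_t\}$. For $l\ge0$, let $\Delta_l$ be the projection onto the coordinates $2^l\le k<2^{l+1}$. Young's inequality shows that
\begin{equation}\label{schur}
\nm{\Delta_lX\Delta_i}\le h(l-i)\quad\forall i,l\qquad\Longrightarrow\qquad\nm X_s\le2^s\sum_{r\in\mathbb Z}2^{rs}h(r).
\end{equation}

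We measure errors by
\[
K_{N,s}(f)=\inf\big\{\nm{f-\cT z}+N^{-s}\nm z_s:\ z\in\ell^2_s\big\}.
\]
This is $O(N^{-s})$ whenever $f$ has some representation with coefficients in $\ell^2_s$. It is also at most $\nm{f-\cT z}+(n/N)^s\nm z$ for every $n$ and every $z\in\bbC^n$.

\section{Regular frames and cascade approximations}

\subsection{Measuring coefficient growth}

\begin{definition}\label{d:adm}
A pair $\theta,\eta\ge0$ is \emph{admissible} for $\Phi$ if there is a $C\ge1$ with the following property. For every $n\ge1$, $\delta\in(0,1]$ and $z\in\bbC^n$, there is an $x\in\bbC^N$, where $N=Cn\delta^{-\eta}$, such that
\[
\nm{\cT z-\cT x}\le\delta\nm z,\qquad\nm x\le C\delta^{-\theta}\nm{\cT z}.
\]
\end{definition}

The vector $x$ may depend on $z$ in any way. Hence, if a pair is not admissible, then no method achieves it. By \eqref{tsvd}, the pair $(1,0)$ is admissible for every frame.

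Some extra terms have to be allowed. Indeed, suppose that $N=n$, let $z$ be a unit eigenvector of $G_n$ with eigenvalue $\sigma^2>0$, and take $\delta=\sigma/2$. The first inequality forces $\nm x\ge1/2$. If $\theta<1$, the second then bounds $\sigma$ from below uniformly in $n$, so there was no ill-conditioning to begin with.

\begin{definition}
The frame $\Phi$ is \emph{regular} if there is a bounded operator $\cL:\rH\to\ell^2$ such that $\cT\cL=I$ and $\cL\cT$ is bounded on $\ell^2_s$ for every $s>0$. In this case we fix such an $\cL$ and write $\kappa=\nm\cL$ and $C_s=\max\{\kappa,\nm{\cL\cT}_s\}$.
\end{definition}

\subsection{The method}

Let $\Pi_R$ be the metric projection of $\ell^2$ onto the ball of radius $R$ about zero, with $\Pi_\infty=I$. A \emph{step of size $M$} is the map
\begin{equation}\label{step}
x\mapsto\Pi_R\big(x+y_M-G_Mx\big),\qquad x\in\bbC^M .
\end{equation}

\begin{definition}\label{d:cascade}
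Let $N_0\ge1$, $\lambda>1$, $c\in(0,\infty]$, and let $m\ge1$ and $J\ge0$ be integers. Put $N_j=\lambda^jN_0$, $N=N_J$ and $R=c\nm{y_N}$, with $R=\infty$ if $c=\infty$. Set $x_{-1}=0$ and, for $j=0,\dots,J$, obtain $x_j$ from $x_{j-1}$ by $m$ steps of size $N_j$. The \emph{cascade approximation} to $f$ is $\cT x_J$.
\end{definition}

The cascade takes $m(J+1)$ steps and is linear when $c=\infty$. It does not come close to solving any of the Gram systems.

\section{Examples}

The two results in this section are proved in \S\ref{s:proofs}, using the theory of \S\ref{s:theory}.

\subsection{Fourier and Legendre frames}

Let $\{g_k\}_{k\ge1}$ be either the Fourier basis on the torus $D=\mathbb T^d$ or the orthonormal tensor Legendre basis on $D=(-1,1)^d$, ordered by nondecreasing maximal degree. Let $\Omega\subset D$ be measurable with positive measure. In the Legendre case, assume that $\overline\Omega\subset D$. The restrictions $\phi_k=g_k|_\Omega$ form a Parseval frame for $L^2(\Omega)$.

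\begin{theorem}\label{t:restr}
This frame is regular if and only if there is a $c_0>0$ such that
\begin{equation}\label{md}
|\Omega\cap B(\xi,\rho)|\ge c_0\rho^d\qquad\text{for almost every }\xi\in\Omega\text{ and all }0<\rho\le1 .
\end{equation}
\end{theorem}

Condition \eqref{md} holds for Lipschitz domains and the Koch snowflake, and it fails at an outward cusp.

Consider the Fourier frame on a set satisfying \eqref{md}, and let $f=v|_\Omega$ with $v\in H^r(\mathbb T^d)$, $r>0$. Then $K_{N,r/d}(f)\le CN^{-r/d}\nm v_{H^r}$. Theorem \ref{t:cascade} below, with $s=r/d$, $1\le N_0<\lambda$ and $c$ finite, gives
\[
\nm{f-\cT x_J}_{L^2(\Omega)}\le CN^{-r/d}\nm v_{H^r},\qquad\nm{x_J}\le c\nm f_{L^2(\Omega)}.
\]
The matrix $G_M$ is a submatrix of a multilevel Toeplitz matrix of size $O(M)$, so a step costs $O(M\log M)$ operations by the FFT. Given the entries of $G_N$ and $y_N$, the whole cascade therefore costs $O(N\log N)$, in any fixed dimension.

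\subsection{Augmented bases}

\begin{proposition}\label{p:aug}
A frame for which $\ker\cT$ is finite-dimensional is regular if and only if $\ker\cT\subset\ell^2_s$ for every $s$.
\end{proposition}

Let $\{\varphi_k\}_{k\ge0}$ be the orthonormal Legendre basis of $L^2(0,1)$. The frame used in \cite{AH2,AS} for weakly singular functions consists of $\log(\xi)\varphi_j(\xi)$, $0\le j<p$, followed by this basis. For it, $\ker\cT$ has dimension $p\ge1$. Expanding $\log\xi$ in the basis produces a vector in $\ker\cT$, and
\[
|\ip{\log}{\varphi_k}|=\frac{\sqrt{2k+1}}{k(k+1)},\qquad k\ge1 .
\]
This decay is only algebraic, so the frame is not regular. Its large coefficients are thus a property of the frame and not of the TSVD.

\section{Theoretical analysis}\label{s:theory}

\subsection{Main results}

We begin with the dichotomy.

\begin{theorem}\label{t:main}
For every frame $\Phi$, exactly one of the following holds.
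\begin{enumerate}
\item[(I)] The frame is regular. In this case $(0,\eta)$ is admissible for every $\eta>0$, and for all $f\in\rH$, $N\ge1$ and $s>0$,
\begin{equation}\label{dualerr}
\nm{f-\cT P_N\cL f}\le\nm{(I-P_N)\cL f}\le C_sK_{N,s}(f),\qquad\nm{P_N\cL f}\le\kappa\nm f .
\end{equation}
\item[(II)] There is a constant $C_0$ such that every admissible pair satisfies $\theta\ge1-C_0\eta^{1/3}$.
\end{enumerate}
In particular, if there is one $\theta<1$ such that $(\theta,\eta)$ is admissible for all $\eta>0$, then $\Phi$ is regular.
\end{theorem}

Note that \eqref{dualerr} implies \eqref{introdual}. We do not claim that the exponent $1/3$ is sharp. The next result says that the cascade does as well as the dual frame, without knowing it.

\begin{theorem}\label{t:cascade}
Let $\Phi$ be regular and $s>0$. Suppose that
\[
\lambda\ge\big(14\max\{4\kappa,C_{3s}\}\big)^{2/s},\qquad m=\lceil\lambda^{3s}\rceil,\qquad4\kappa^2\le c\le\infty .
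\]
Then, for all $N_0\ge1$, $J\ge0$ and $f\in\rH$, the cascade approximation satisfies
\begin{align*}
\nm{f-\cT x_J}&\le14\,C_sK_{N,s}(f)+(N_0/N)^s\nm f,\\
\nm{x_J}&\le\min\big\{c,\sqrt{m(J+1)}\big\}\nm f .
\end{align*}
\end{theorem}

The parameters $\lambda$ and $c$ only need to be large enough, and the lower bound on $c$ does not depend on $s$.

\subsection{Stability and the number of steps}

\begin{proposition}\label{p:steps}
Let $\Phi$ be any frame, and let $x$ be obtained from zero by $\nu$ steps \eqref{step} of nondecreasing sizes and fixed radius $R$. Then $\nm x\le\sqrt\nu\,\nm f$. If the result of each step is perturbed by a vector of the same size and of norm at most $\epsilon$, then $x$ changes by at most $\nu\epsilon$.
\end{proposition}

Let us compare these results with \eqref{tsvd}. Suppose first that $\Phi$ is regular. Fix $\eta>0$, take $s=1/\eta$ and $N_0=n$, and let $J\ge0$ be least such that $(14C_s+1)\lambda^{-sJ}\le\delta$. Then $N=O(n\delta^{-\eta})$, and after $O(1+\log(1/\delta))$ steps
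\[
\nm{f-\cT x_J}\le(14C_s+1)\nm{f-\cT z}+\delta\nm z\quad\forall z\in\bbC^n,\qquad\nm{x_J}\le c\nm f .
\]
If each step incurs an error $O(\epsilon\nm f)$, from the data or from rounding, the total effect is $O(\epsilon(1+\log(1/\delta))\nm f)$. One may therefore take $\delta=\epsilon$.

Now suppose that $\Phi$ is not regular. If $O(\delta^{-2\theta})$ steps of size $O(n\delta^{-\eta})$ always sufficed to approximate $\cT z$, $z\in\bbC^n$, to within $\delta\nm z$, then $(\theta,\eta)$ would be admissible by Proposition \ref{p:steps}. Hence $\theta\ge1-C_0\eta^{1/3}$. As $\eta\to0$, the number of steps required is thus either logarithmic in $1/\delta$ or at least nearly $\delta^{-2}$.

\section{Proofs of the main results}\label{s:proofs}

The proof of Theorem \ref{t:main} passes through the following property, defined for $s>0$. There is a constant $\Gamma_s$ such that
\begin{equation}\label{Ks}
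\forall z\in\ell^2_s\quad\exists u\in\ell^2_s:\qquad\cT u=\cT z,\qquad\nm u\le\Gamma_s\nm{\cT z},\qquad\nm u_s\le\Gamma_s\nm z_s .
\end{equation}
We first derive \eqref{Ks} from a power saving. We then make $u$ depend linearly on $\cT z$, and finally make it independent of $s$.

\subsection{From a power saving to bounded coefficients}

In the next two lemmas we fix $s>0$ and $0\le\theta<1$, set
\[
\beta=\frac{1-\theta}6,\qquad t=\frac{2s}\beta,\qquad\eta=\frac{\beta^3}{3s}=\frac{(1-\theta)^3}{648s},
\]
and assume that $(\theta,\eta)$ is admissible with constant $C$. The first lemma says that a vector which is nearly in $\ker\cT$ can be exchanged, with no error, for a much smaller one.

\begin{lemma}\label{l:exact}
There is a $\gamma_*>0$ with the following property. If $0<\gamma\le\gamma_*$, $n\ge1$, and $z\in\bbC^n$ satisfies $\nm z\le1$ and $\nm{\cT z}\le\gamma$, then there is a $u$ with $\cT u=\cT z$ and $\nm u+n^{-t}\nm u_t\le\gamma^\beta$.
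\end{lemma}

\begin{proof}
Let $p=1+3\beta\le3/2$ and $\gamma_k=\gamma^{p^k}$. Then
\[
p\theta\le1-3\beta,\qquad\frac{2\eta tp^2}{p-1}\le\beta .
\]
Since $p^k\ge1+k(p-1)$, we have $\sum_{k\ge0}\gamma_k^{2\beta}=O(\gamma^{2\beta})$ as $\gamma\to0$. Choose $\gamma_*<1$ so small that $2^\eta C\le\gamma^{-\eta}$ and $4C\sum_k\gamma_k^{2\beta}\le\gamma^\beta$ for $\gamma\le\gamma_*$.

Starting with $z_0=z$ and $n_0=n$, we construct $z_k\in\bbC^{n_k}$ with $\nm{z_k}\le2$ and $\nm{\cT z_k}\le\gamma_k$. Given $z_k$, apply Definition \ref{d:adm} with $\delta=\gamma_{k+1}/2$. This gives $x_k\in\bbC^{n_{k+1}}$ with
\[
n_k\le n_{k+1}\le\gamma_{k+1}^{-2\eta}n_k,\qquad\nm{\cT(z_k-x_k)}\le\gamma_{k+1},\qquad\nm{x_k}\le2C\gamma_k^{1-p\theta}\le2C\gamma_k^{3\beta}.
\]
Put $z_{k+1}=z_k-x_k$. Then $\nm{z_{k+1}}\le1+\sum_{i\le k}\nm{x_i}\le2$, so the construction continues.

Since $p+\dots+p^{k+1}\le p^{k+2}/(p-1)$, we have
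\[
(n_{k+1}/n)^t\le\gamma_k^{-2\eta tp^2/(p-1)}\le\gamma_k^{-\beta}.
\]
Hence $u=\sum_kx_k$ satisfies $\nm u+n^{-t}\nm u_t\le4C\sum_k\gamma_k^{2\beta}\le\gamma^\beta$. Finally, $\cT u=\cT z$ because $\cT z_k\to0$.
\end{proof}

\begin{lemma}\label{l:K}
Property \eqref{Ks} holds for this $s$.
\end{lemma}

\begin{proof}
Fix $\gamma\le\gamma_*/2$ so small that $\rho=(2\gamma)^\beta+\gamma$ satisfies $2\rho\le\gamma^{\beta/2}$. Then $2\rho<1$ and $(2\rho)^{t/s}\le\gamma$. Put
\[
\mu=(2\rho)^{-1/s},\qquad n_j=\mu^j,\qquad\Gamma=2/\gamma,\qquad R_j=\Gamma n_j^{-s}.
\]
Let $\nm z_s=1$ and $f=\cT z$. If $f=0$, take $u=0$. Otherwise, let $j_*$ be the least integer $j\ge0$ with $n_j^{-s}<\nm f$. For $0\le j\le j_*$ we construct $u_j$ such that
\begin{equation}\label{inv}
\cT u_j=\cT P_{n_j}z,\qquad\nm{u_j}\le R_j,\qquad\nm{u_j}_t\le\gamma R_jn_j^t .
\end{equation}
For $j=0$, take $u_0=P_1z$.

Suppose that \eqref{inv} holds for some $j<j_*$. Then $\nm{\cT u_j}\le\nm f+n_j^{-s}\le2n_j^{-s}=\gamma R_j$. Also $\nm{u_j-P_{n_j}u_j}\le\gamma R_j$, by \eqref{basic}. So Lemma \ref{l:exact} applies to $P_{n_j}u_j/R_j$, with $2\gamma$ in place of $\gamma$. Rescaling the resulting vector and adding $u_j-P_{n_j}u_j$, we obtain $u_j'$ with
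\[
\cT u_j'=\cT u_j,\qquad\nm{u_j'}\le\rho R_j,\qquad\nm{u_j'}_t\le\rho R_jn_j^t .
\]
Let $u_{j+1}=u_j'+(P_{n_{j+1}}-P_{n_j})z$. By \eqref{basic}, and since $1/\Gamma=\gamma/2\le\rho$,
\begin{align*}
\nm{u_{j+1}}&\le\rho R_j+n_j^{-s}\le2\rho R_j=R_{j+1},\\
\nm{u_{j+1}}_t&\le\rho R_jn_j^t+n_{j+1}^{t-s}=\big(\tfrac12(2\rho)^{t/s}+\tfrac\gamma2\big)R_{j+1}n_{j+1}^t\le\gamma R_{j+1}n_{j+1}^t .
\end{align*}
This gives \eqref{inv} for $j+1$.

Now take $j=j_*$ and $u=u_j+(z-P_{n_j}z)$. Then $\cT u=f$ and $\nm u\le(\Gamma+1)n_j^{-s}\le(\Gamma+1)\nm f$. The last inequality in \eqref{basic} gives $\nm{u_j}_s\le R_jn_j^s=\Gamma$, so $\nm u_s\le\Gamma+1$.
\end{proof}

\subsection{Construction of the dual frame}

\begin{lemma}\label{l:nest}
Let $0=E_{-1}\le E_0\le E_1\le\cdots$ be orthogonal projections on $\rH$ converging strongly to $I$. Let $V_j:\ell^2\to\rH$, $j\ge0$, be such that $\sum_jV_jV_j^*$ is bounded and $E_j\le\sum_{i\le j}V_iV_i^*$ for every $j$. Then there are operators $X_j:\rH\to\ell^2$ such that, for all $f\in\rH$,
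\[
\sum_j\nm{X_jf}^2\le\nm f^2,\qquad\sum_jV_jX_jf=f,\qquad X_jE_{j-1}=0 .
\]
\end{lemma}

\begin{proof}
Put $F_j=E_j-E_{j-1}$ and $M_j=\big(\sum_{i\le j}V_iV_i^*-E_j\big)^{1/2}$, with $M_{-1}=0$. For every $g\in\rH$,
\[
\nm{M_{j-1}g}^2+\nm{V_j^*g}^2=\nm{M_jg}^2+\nm{F_jg}^2 .
\]
Hence there is a partial isometry $U_j:\rH\oplus\ell^2\to\rH\oplus\ran F_j$ with $U_j(M_{j-1}g,V_j^*g)=(M_jg,F_jg)$ for all $g$.

Given $u=(u_j)\in\bigoplus_j\ell^2$, set $h_{-1}=0$ and $(h_j,v_j)=U_j(h_{j-1},u_j)$. The $v_j$ are mutually orthogonal, and telescoping gives $\sum_j\nm{v_j}^2\le\sum_j\nm{u_j}^2$. So $Yu=\sum_jv_j$ defines a linear contraction. If $u_j=V_j^*g$ for all $j$, then $h_j=M_jg$ and $v_j=F_jg$ by induction, so $Yu=g$. If $u_i=0$ for $i<j$, then $v_i=0$ for $i<j$, so $E_{j-1}Yu=0$. Taking adjoints, we see that the components $X_j$ of $Y^*$ have the three properties.
\end{proof}

\begin{lemma}\label{l:lin}
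Suppose that \eqref{Ks} holds with some $t>0$ in place of $s$. Then there is a projection onto $\ker\cT$ that is bounded on $\ell^2_s$ for all $0\le s<t$.
\end{lemma}

\begin{proof}
The operator $Z=\cT W^{-t}$ has dense range. For $j\ge0$, let $E_j$ be the spectral projection of $ZZ^*$ for $[2^{-2jt},\infty)$, so that $E_j\to I$ strongly. Then
\begin{equation}\label{bern}
\nm{(I-E_j)\cT z}\le2^{-jt}\nm z_t\qquad\forall z\in\ell^2_t,
\end{equation}
and every $f\in\ran E_j$ equals $\cT z$ for some $z$ with $\nm z_t\le2^{jt}\nm f$.

Let $D_j$ be the diagonal operator with entries $\max\{1,(k/2^j)^t\}$, and put $\Gamma=\sqrt2\,\Gamma_t$. By \eqref{Ks}, every $f\in\ran E_j$ equals $\cT u$ for some $u$ with $\nm{D_ju}\le\Gamma\nm f$. Applying this to $f=E_jg$ gives
\[
\nm{E_jg}^2=\ip{\cT u}g\le\Gamma\nm{E_jg}\,\nm{D_j^{-1}\cT^*g}.
\]
Therefore $E_j\le\Gamma^2\cT D_j^{-2}\cT^*$.

The operators $D_j^{-2}$ increase to $I$. Let $A_0=D_0^{-1}$ and $A_j=(D_j^{-2}-D_{j-1}^{-2})^{1/2}$ for $j\ge1$. Apply Lemma \ref{l:nest} with $V_j=\Gamma\cT A_j$, and define
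\[
\cL=\Gamma\sum_jA_jX_j .
\]
Then $\cT\cL=I$, and $\nm\cL\le\Gamma$ because $\sum_jA_j^2=I$. If $f\in\ran E_j$, then $X_if=0$ for $i>j$. Since $\sum_{i\le j}(D_jA_i)^2=I$, it follows that $\nm{D_j\cL f}\le\Gamma\nm f$. In particular, $\nm{\cL f}_t\le\Gamma2^{jt}\nm f$.

Let $F_j=E_j-E_{j-1}$, with $E_{-1}=0$, and let $h(r)=\min\{1,2^{-rt}\}$. The last bound and \eqref{bern} give
\[
\nm{\Delta_l\cL F_j}\le\Gamma h(l-j),\qquad\nm{F_j\cT\Delta_i}\le4^th(j-i).
\]
Hence $\nm{\Delta_l\cL\cT\Delta_i}\le4^t\Gamma\,(h*h)(l-i)$. For $0<s<t$ the sum $\sum_r2^{rs}h(r)$ is finite, so $\cL\cT$ is bounded on $\ell^2_s$ by \eqref{schur}. It is also bounded on $\ell^2$. The required projection is $I-\cL\cT$.
\end{proof}

\begin{lemma}\label{l:ML}
If \eqref{Ks} holds for every $s>0$, then $\Phi$ is regular.
\end{lemma}

\begin{proof}
For integers $k\ge1$, let $\cA_k$ be the Banach algebra of operators with finite norm $\nm X_{(k)}=\max\{\nm X,\nm X_k\}$. These norms increase with $k$. By Lemma \ref{l:lin}, each $\cA_k$ contains a projection onto $\ker\cT$. We must find one that lies in all of them.

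We first claim that any $X\in\cA_{k+1}$ can be approximated in $\cA_k$ by operators in $\bigcap_i\cA_i$. For $r\ge1$, let $X^{[r]}=\sum_i\Delta_{i+r}X\Delta_i$. Its blocks have norm $O(2^{-r(k+1)})$, uniformly in $i$, so $\nm{X^{[r]}}_{(k)}=O(2^{-r})$ by \eqref{schur}. Thus $Y_M=X-\sum_{r>M}X^{[r]}$ tends to $X$ in $\cA_k$ as $M\to\infty$. The operator $Y_M$ is bounded on $\ell^2$, and $\Delta_lY_M\Delta_i=0$ for $l>i+M$. By \eqref{schur}, it is bounded on every $\ell^2_s$. This proves the claim.

We now construct projections $Q_k\in\cA_{k+1}$ onto $\ker\cT$ with $\nm{Q_{k+1}-Q_k}_{(k)}\le2^{-k}$. Choose $Q_1$ arbitrarily. Given $Q_k$, take any projection $Q'\in\cA_{k+2}$ onto $\ker\cT$. For $Y\in\bigcap_i\cA_i$, set
\[
Q_{k+1}=Q'+Q'Y(I-Q')\in\cA_{k+2}.
\]
This maps into $\ker\cT$ and is the identity there, so it is a projection onto $\ker\cT$. Since $Q'Q_k=Q_k$ and $Q_kQ'=Q'$, we have
\[
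Q_{k+1}-Q_k=Q'(Y-Q_k)(I-Q').
\]
By the claim, $Y$ can be chosen so that this has norm at most $2^{-k}$ in $\cA_k$.

For each $i$, the sequence $(Q_k)_{k\ge i}$ converges in $\cA_i$. Its limit $Q$ is a projection onto $\ker\cT$ that is bounded on every $\ell^2_s$. The corresponding $\cL$ has $\cL\cT=I-Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If \eqref{Ks} holds for every $s>0$, then $\Phi$ is regular by Lemma \ref{l:ML}. Otherwise it fails for some $s=s_0$. Admissibility is preserved when $\eta$ increases. So, by Lemma \ref{l:K}, every admissible pair with $\theta<1$ has $\eta>(1-\theta)^3/(648s_0)$. This is (II), with $C_0=(648s_0)^{1/3}$.

Suppose that $\Phi$ is regular. We have $f-\cT P_N\cL f=\cT(I-P_N)\cL f$, and for $z\in\ell^2_s$,
\[
\nm{(I-P_N)\cL f}\le\kappa\nm{f-\cT z}+N^{-s}\nm{\cL\cT z}_s .
\]
This proves \eqref{dualerr}. For $z\in\bbC^n$, take $x=P_N\cL\cT z$ with $s=1/\eta$ and $N\ge n(C_s/\delta)^\eta$. Then \eqref{dualerr} shows that $(0,\eta)$ is admissible. For small $\eta$ this contradicts (II), so the two cases are exclusive.
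\end{proof}

\subsection{Analysis of the cascade}

We use a standard inequality for projected gradient steps (see \cite{BT}). Let $\mathcal B$ be the ball of radius $R$ in $\bbC^M$, let $x\in\mathcal B$, and let $x^+$ be the result of the step \eqref{step}. On $\bbC^M$, the function
\[
q(u)=\nm{f-\cT u}^2+\nm{u-x}^2-\nm{\cT(u-x)}^2
\]
differs by a constant from $\nm{u-(x+y_M-G_Mx)}^2$. Hence $q(w)\ge q(x^+)+\nm{w-x^+}^2$ for $w\in\mathcal B$. Since $\nm\cT\le1$, we deduce that
\begin{equation}\label{pg}
\nm{f-\cT x^+}^2+\nm{x^+-w}^2\le\nm{f-\cT w}^2+\nm{x-w}^2\qquad\forall w\in\mathcal B .
\end{equation}
Taking $w=x$ shows that the error never increases.

\begin{proof}[Proof of Proposition \ref{p:steps}]
Summing \eqref{pg} with $w=x$ over all steps shows that the squared lengths of the steps add up to at most $\nm f^2$. The Cauchy--Schwarz inequality gives the first claim. The second holds because the map \eqref{step} is $1$-Lipschitz, as $0\le G_M\le I$.
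\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cascade}]
The coefficient bound follows from $\nm{y_N}\le\nm f$ and Proposition \ref{p:steps}. For the error bound, assume that $f\ne0$ and put $e_j=\nm{(I-P_{N_j})\cL f}$. By \eqref{dualerr},
\begin{equation}\label{ej}
e_j\le C_sK_{N_j,s}(f)\le C_s\lambda^{s(J-j)}K_{N,s}(f).
\end{equation}
We have $\nm f^2=\ip{\cT^*f}{\cL f}\le\kappa\nm{y_N}\nm f+e_J\nm f$. If $\nm f>2\kappa\nm{y_N}$, it follows that $\nm{f-\cT x_J}\le\nm f\le2e_J$, and we are done. We may therefore assume that $\nm f\le2\kappa\nm{y_N}$, so that $R\ge2\kappa\nm f$.

Let $t=3s$ and $\Lambda=\max\{4\kappa,C_t\}$. For $j\ge-1$, define
\[
a_j=\nm{f-\cT x_j},\qquad b_j=N_{j+1}^{-t}\nm{x_j}_t,\qquad\omega_j=a_j+\sqrt m\,b_j .
\]
Thus $\omega_{-1}=\nm f$. The quantity $b_j$ measures the smoothness of $x_j$ on the scale of the next level.

Fix $0\le j\le J$ and write $P=P_{N_j}$. Let $\tau=2\kappa a_{j-1}/R\in[0,1]$, with $\tau=0$ if $R=\infty$. We compare $x_j$ with
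\[
w=(1-\tau)\big(x_{j-1}+P\cL(f-\cT x_{j-1})\big)+\tau P\cL f\in\bbC^{N_j}.
\]
If $R$ is finite, then $\nm{P\cL f}\le R/2$, and so
\[
\nm w\le(1-\tau)R+\kappa a_{j-1}+\tau R/2=R,\qquad\nm{w-x_{j-1}}\le\kappa a_{j-1}+3\tau R/2=4\kappa a_{j-1}.
\]
The second bound is clear if $R=\infty$. Since $\cT\cL=I$, we also have
\[
f-\cT w=\cT(I-P)\cL f-(1-\tau)\cT(I-P)\cL\cT x_{j-1},
\]
and therefore $\nm{f-\cT w}\le e_j+C_tb_{j-1}$. It follows that
\[
\sqrt m\,\nm{f-\cT w}+\nm{x_{j-1}-w}\le S_j,\qquad\text{where }S_j=\sqrt m\,e_j+\Lambda\omega_{j-1}.
\]

Sum \eqref{pg} over the $m$ steps of size $N_j$, and recall that the error does not increase. This gives
\[
ma_j^2+\nm{x_j-w}^2\le m\nm{f-\cT w}^2+\nm{x_{j-1}-w}^2\le S_j^2 .
\]
Hence $a_j\le S_j/\sqrt m$ and $\nm{x_j-x_{j-1}}\le2S_j$. Since $x_j-x_{j-1}\in\bbC^{N_j}$, we get $b_j\le\lambda^{-t}(b_{j-1}+2S_j)$. Now $b_{j-1}\le S_j$ and $m\le2\lambda^t$, so $\sqrt m\,b_j\le6S_j/\sqrt m$. By the choice of $\lambda$ and $m$,
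\[
\omega_j\le\frac{7S_j}{\sqrt m}=7e_j+\frac{7\Lambda}{\sqrt m}\,\omega_{j-1}\le7e_j+\frac{\omega_{j-1}}{2\lambda^s}.
\]
Iterating this inequality and using \eqref{ej}, we conclude that
\[
a_J\le7\sum_{j=0}^J(2\lambda^s)^{j-J}e_j+\lambda^{-sJ}\nm f\le14\,C_sK_{N,s}(f)+(N_0/N)^s\nm f .\qedhere
\]
\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Theorem \ref{t:restr}]
Identify $\ell^2$ with $L^2(D)$ through the basis $\{g_k\}$, so that $\cT$ is restriction to $\Omega$. Write $\nm\cdot_E$ for the norm of $L^2(E)$. Let $D_0=D$ in the Fourier case. In the Legendre case, let $D_0$ be an open cube containing $\overline\Omega$ whose closure lies in $D$.

We use three classical facts (see \cite{CQ} for the Jackson inequality). The $g_k$ are uniformly bounded on $D_0$, and for integers $r\ge0$ the Jackson and interior Bernstein inequalities
\begin{equation}\label{JB}
\nm{v-P_Nv}\le CN^{-r/d}\nm v_{H^r(D)},\qquad\nm{P_nv}_{H^r(D_0)}\le Cn^{r/d}\nm v
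\end{equation}
hold. Below, $C$ denotes constants that depend only on $d$, $r$ and $\Omega$.

\smallskip
\emph{Sufficiency.} After removing a null set, we may assume that \eqref{md} holds at every point of $\Omega$. Fix $r\ge1$. Let $v\in\bbC^n$ with $\nm v=1$, and let $\delta\in(0,1]$. If $\nm v_\Omega\le\delta$, take $x=0$ in Definition \ref{d:adm}. Otherwise, put $h=h_0\delta^{1/r}n^{-1/d}$, where $h_0<1/10$ is fixed so that the $3h_0$-neighbourhood of $\Omega$ lies in $D_0$.

Let $\{\xi_i\}$ be a maximal $h$-separated subset of $\Omega$. The balls $B_i=B(\xi_i,3h)$ have bounded overlap and cover the $2h$-neighbourhood $\Omega'$ of $\Omega$. By the Bramble--Hilbert lemma, there are polynomials $p_i$ of degree less than $r$ with $\nm{v-p_i}_{B_i}\le Ch^r\nm v_{H^r(B_i)}$. Since $\Omega$ occupies a fixed fraction of $B_i$, the Remez inequality \cite{BG} gives $\nm{p_i}_{B_i}\le C\nm{p_i}_{\Omega\cap B_i}$. Combining these bounds, summing squares and using \eqref{JB}, we get
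\[
\nm v_{\Omega'}\le C\big(\nm v_\Omega+h^rn^{r/d}\big)\le C(\nm v_\Omega+\delta)\le C\nm v_\Omega .
\]

Let $\chi$ be a smooth function, equal to $1$ on $\Omega$ and supported in $\Omega'$, with $|\partial^\alpha\chi|\le Ch^{-|\alpha|}$ for $|\alpha|\le r$. Since $n^{1/d}\le1/h$, we have $\nm{\chi v}_{H^r(D)}\le Ch^{-r}$. Thus $x=P_N(\chi v)$ satisfies
\[
\nm x\le C\nm v_\Omega,\qquad\nm{v-x}_\Omega\le CN^{-r/d}h^{-r}\le C(n/N)^{r/d}/\delta .
\]
The last quantity is at most $\delta$ when $N$ is a large enough multiple of $n\delta^{-2d/r}$. So $(0,2d/r)$ is admissible for every $r$, and the frame is regular by Theorem \ref{t:main}.

\smallskip
\emph{Necessity.} Suppose that the frame is regular. Let $\xi$ be a density point of $\Omega$, and let $\rho$ be so small that the $\rho$-neighbourhood of $\Omega$ lies in $D_0$, with $\rho<1/4$. It suffices to prove \eqref{md} for such $\rho$. Let $v$ be a fixed smooth bump function, translated and dilated so that it equals $1$ on $B(\xi,\rho/2)$ and is supported in $B(\xi,\rho)$. The Jackson inequality with $r=2d$ gives
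\[
\nm{\Delta_lv}\le C\rho^{d/2}\min\{1,(2^l\rho^d)^{-2}\},
\]
and hence the norm of $v$ in $\ell^2_1$ satisfies $\nm v_1\le C\rho^{-d/2}$.

Let $V=|\Omega\cap B(\xi,\rho)|$ and $w=\cL\cT v$. By regularity, $\nm w\le CV^{1/2}$ and $\nm w_1\le C\rho^{-d/2}$. Moreover $w=v=1$ almost everywhere on $\Omega\cap B(\xi,\rho/2)$, which has positive measure. The boundedness of the $g_k$ and Carlson's inequality now give
\[
1\le C\sum_k|w_k|\le C\nm w^{1/2}\nm w_1^{1/2}\le C(V/\rho^d)^{1/4},
\]
which is \eqref{md}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:aug}]
If $\Phi$ is regular, then $I-\cL\cT$ maps the finitely supported vectors onto a dense subspace of $\ker\cT$ that is contained in every $\ell^2_s$. In finite dimensions this subspace is all of $\ker\cT$. Conversely, if $\ker\cT$ is finite-dimensional and lies in every $\ell^2_s$, then the orthogonal projection onto it is bounded on every $\ell^2_s$.
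\end{proof}

\end{document}
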